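\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Flip actions, virtual retractions \\ and Gelfand pairs for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
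Adin, Heged\"us and Roichman asked which reflection subgroups of a Coxeter group, and which of their double covers, are Gelfand subgroups in every finite quotient. We study this problem for finitely generated subgroups. In an irreducible Coxeter group which is neither finite nor affine, we show that infinite index forces unbounded multiplicities. For finite index we give a local sufficient condition. Complete classifications follow for right-angled groups and for parabolic subgroups. The main step, proved by means of a flip action, is that every finitely generated reflection subgroup of a Coxeter group of finite rank is a virtual retract. This also answers a question of Hughes, M\"oller and Varghese.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $W$ is a Coxeter group with a finite generating set $S$ and defining relations
\[
s^2=1,\qquad (st)^{m_{st}}=1\qquad (s\ne t\in S,\ \ 2\le m_{st}\le\infty).
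\]
It is \emph{right-angled} if every $m_{st}$ is $2$ or $\infty$. An irreducible Coxeter group which is neither finite nor affine is \emph{indefinite}. A \emph{reflection subgroup} is a subgroup generated by conjugates of elements of $S$. This paper is about the multiplicities in the action of $W$ on the cosets of a reflection subgroup.

\medskip

Such actions often have a combinatorial description. For instance, fix a partition $\lambda$ and consider the Young diagrams contained in it. Let $s_i$ add or remove a box on the $i$-th diagonal if the result is again such a diagram, and do nothing otherwise. This is the action of a right-angled Coxeter group on the cosets of a reflection subgroup. We shall see that it is multiplicity-free for every $\lambda$.

\medskip

A pair $(G,L)$ of finite groups, $L\le G$, is a \emph{Gelfand pair} if $\CC[G/L]$ is multiplicity-free. Prompted by a question of Vogan on flip actions, Adin, Heged\"us and Roichman extended this notion to infinite groups.

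\begin{defn}[\cite{AHR}]
A pair of groups $(G,L)$, $L\le G$, is \emph{proto-Gelfand} if its image in each finite quotient of $G$ is a Gelfand pair.
\end{defn}

A \emph{finite cover} (respectively, \emph{double cover}) of $H\le W$ is a subgroup of $W$ containing $H$ with finite index (respectively, index $2$). In~\cite{AHR} it is shown that double covers of certain reflection subgroups in types $\widetilde B_n$ and $\widetilde C_n$ are proto-Gelfand, and the following problem is posed.

\begin{problem}[{\cite[Problem 6.2]{AHR}}]\label{prob:AHR}
Determine the proto-Gelfand pairs formed by a Coxeter group and a reflection subgroup, or a double cover of a reflection subgroup.
\end{problem}

Heged\"us~\cite{He} extended the construction of~\cite{AHR} to the other irreducible affine types. For \emph{finite} parabolic subgroups of arbitrary Coxeter groups, Abramenko, Parkinson and Van Maldeghem~\cite{APV} determined when the double coset algebra is commutative. We know of no earlier work on Problem~\ref{prob:AHR} for infinite subgroups of indefinite groups.

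There is a basic difficulty in that case. A subgroup which maps onto every finite quotient is trivially proto-Gelfand, so one must first construct finite quotients which distinguish $H$ from $W$. The geometric representation is of limited use here, since a reflection subgroup of infinite index may have the same Zariski closure as $W$. Our first theorem supplies the quotients.

\begin{theorem}\label{thm:retract}
Every finitely generated reflection subgroup $H$ of $W$ is a virtual retract. That is, there are a subgroup $W_1\ge H$ of finite index in $W$ and a homomorphism $W_1\to H$ which is the identity on $H$.
\end{theorem}

Consequently $H$ is undistorted, is closed in the profinite topology of $W$, and inherits from $W$ its full profinite topology. Hughes, M\"oller and Varghese~\cite[Question (1)]{HMV} asked whether \emph{parabolic} subgroups have the last property and, more strongly, whether they are virtual retracts. Theorem~\ref{thm:retract} answers all parts of their question affirmatively.

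\medskip

Let $\mult(G,L)$ be the supremum of $\dim\pi^L$ over the irreducible complex representations $\pi$ of $G$ with finite image. By Frobenius reciprocity, $(G,L)$ is proto-Gelfand if and only if $\mult(G,L)=1$. The next theorem shows that the examples of infinite index in~\cite{AHR,He} have no analogue in any indefinite group.

\begin{theorem}\label{thm:infinite}
Let $K$ be a finite cover of a finitely generated reflection subgroup $H$ of $W$. Then $\mult(W,K)<\infty$ if and only if $H$ meets each indefinite irreducible component of $W$ in a subgroup of finite index. In particular, if $W$ is indefinite and $(W,K)$ is proto-Gelfand, then $H$ has finite index in $W$.
\end{theorem}

For subgroups of finite index there is a local-to-global principle.

\begin{theorem}\label{thm:finite}
Let $H$ be a reflection subgroup of finite index in $W$.
\begin{itemize}
\item[(a)] Every coset $Hg$ meets a finite parabolic subgroup of $W$.
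\item[(b)] If $(G,G\cap H)$ is a Gelfand pair for every maximal finite parabolic subgroup $G$ of $W$, then $HgH=Hg^{-1}H$ for all $g\in W$, and $(W,H)$ is proto-Gelfand.
\end{itemize}
In particular, every reflection subgroup of finite index in a right-angled group is proto-Gelfand.
\end{theorem}

Two complete classifications follow.

\begin{theorem}\label{thm:RA}
Let $W$ be right-angled, and let $K$ be a finite cover of a finitely generated reflection subgroup $H$. Let $W''$ be the product of those infinite dihedral components of $W$ which meet $H$ trivially, and let $a$ be their number. Then $(W,K)$ is proto-Gelfand if and only if
\begin{itemize}
\item[(i)] $H$ meets each indefinite component in a subgroup of finite index, and
\item[(ii)] the projection of $K$ to $W''$ has order $2^a$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:parabolic}
Let $W$ be infinite and irreducible, and let $J\subsetneq S$. Then $(W,W_J)$ is proto-Gelfand if and only if $W$ is affine and $S\setminus J$ is a single special node.
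\end{corollary}

The list for finite $W$ is in~\cite{APV}, and a parabolic subgroup of a reducible group is proto-Gelfand exactly when each of its factors is. For a general irreducible $W$, Theorem~\ref{thm:infinite} reduces the finitely generated case of Problem~\ref{prob:AHR} to affine groups and to subgroups of finite index. We do not give full lists in these two cases.

\medskip

The proof of Theorem~\ref{thm:retract} builds on the reflection method of Scott~\cite{Sc} and Haglund~\cite{Ha}, and on the canonical completion of Haglund and Wise~\cite{HW1,HW2}, used in a form close to Shepherd's imitators~\cite{Sh}. These methods require $H$ to act cocompactly on its convex hull in the cube complex of Niblo and Reeves~\cite{NR}. Already for $H=W$, this fails whenever $W$ has an irreducible affine parabolic subgroup of rank at least three~\cite{CM}. We show that, for every $H$, affine parabolic subgroups account for all of the failure, and we remove it by identifying points in the affine directions. A related use of lattices in cusps appears, for relatively hyperbolic groups, in~\cite{CDW}; no hyperbolicity is assumed here. The proof of Theorem~\ref{thm:finite}(a) adapts a fixed point argument which Bibikov and Zhgoon~\cite{BZ} used in spaces of constant curvature.

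\medskip

Section~\ref{sec:examples} describes some combinatorial flip actions. Section~\ref{sec:roots} collects facts about roots, and Theorem~\ref{thm:retract} is proved in Section~\ref{sec:flip}. The remaining results above are proved in Section~\ref{sec:Gelfand}. We return to the examples in Section~\ref{sec:revisited}, and close with remarks and problems in Section~\ref{sec:final}.

\section{Flip actions on convex sets}\label{sec:examples}

A nonempty subset $P\subseteq W$ is \emph{convex} if it contains every shortest path in the Cayley graph between two of its elements. For $x\in P$ and $s\in S$ define the \emph{flip}
\[
x\cdot s:=\begin{cases} xs,&\text{if } xs\in P;\\ x,&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:convex}
If $W$ is right-angled and $P$ is finite and convex, then the flips define a transitive multiplicity-free action of $W$ on $P$.
\end{proposition}

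The proof is deferred to Section~\ref{sec:revisited}.

\begin{example}[Trees]
Properly colour the edges of a finite tree, and let each colour interchange the endpoints of all edges of that colour. The tree is a convex subset of the Coxeter group with all $m_{st}=\infty$, so the action on its vertices is multiplicity-free.
\end{example}

\begin{example}[Heaps]
An interval $[1,w]$ in the weak order is convex. In a right-angled group its elements correspond to the order ideals of the heap of $w$, see~\cite{St}, and a flip adds or removes an element with a given label. Take generators $s_i$ with $m_{s_is_j}=\infty$ for $|i-j|=1$ and $m_{s_is_j}=2$ for $|i-j|>1$. Let $w$ be obtained by reading the diagonals of the boxes of $\lambda$ row by row. The heap of $w$ is the diagram of $\lambda$, and we recover the action in the Introduction.
\end{example}

\section{Roots, walls and flats}\label{sec:roots}

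\subsection{Roots and walls}

Let $V$ be the geometric representation of $W$. It has a basis $\{\alpha_s\}_{s\in S}$ of unit vectors and an invariant form with $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system, $r_\alpha$ the reflection in a root $\alpha$, and $\hgt(v)$ the sum of the coordinates of $v\in V$. The \emph{half-space} of a root $\alpha$ is
\[
D_\alpha:=\{w\in W\mid w^{-1}\alpha\in\Phi^+\}.
\]
A \emph{wall} is a pair $\pm\alpha$. The only wall separating $w$ from $ws$ is $\pm w\alpha_s$, and a shortest path crosses each wall at most once. Two walls $\pm\alpha$, $\pm\beta$ \emph{cross} if all four sets $D_{\pm\alpha}\cap D_{\pm\beta}$ are nonempty. A third wall $\pm\gamma$ \emph{separates} them if $D_\alpha\subsetneq D_\gamma\subsetneq D_\beta$ for suitable signs. Two distinct walls, or roots belonging to them, are \emph{close} if no wall separates them. We use the following known facts; \cite{BB} and \cite{Da} are general references.

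\begin{itemize}
\item[(R1)] A root has connected support, and its nonzero coordinates have absolute value at least $1$ \cite{Br}. Only finitely many roots have height in a given bounded interval~\cite{HLR}. An element of $W$ changes the sign of only finitely many roots.
\item[(R2)] $(\alpha,\beta)\ge1$ if and only if one of $D_\alpha$, $D_\beta$ contains the other~\cite{BH}. Thus two walls cross if and only if $|(\alpha,\beta)|<1$.
\item[(R3)] Close walls lie at uniformly bounded distance from each other (Caprace~\cite[Theorem C]{Ca}). Hence $W$ has finitely many orbits on pairs of close roots.
\item[(R4)] (Dyer~\cite{Dy}.) Call $\Delta\subseteq\Phi^+$ a \emph{simple system} if, for distinct $\beta,\beta'\in\Delta$, the number $(\beta,\beta')$ is either $-\cos(\pi/m)$ for an integer $m\ge2$, or at most $-1$. Then $\{r_\beta\}_{\beta\in\Delta}$ is a set of Coxeter generators for the group $H$ that it generates, the exponents being $m$ and $\infty$ respectively. The positive roots in $H\Delta$ lie in $\cone\Delta$, the set of nonnegative combinations of $\Delta$. The set $P_H:=\bigcap_{\beta\in\Delta}D_\beta$ contains exactly one element of each coset $Hw$. Every reflection subgroup has a unique simple system, which is finite if the subgroup is finitely generated.
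\end{itemize}

Call a finite nonempty subset $I$ of a simple system \emph{affine} if it is connected under non-orthogonality and some vector $\delta_I=\sum_{\beta\in I}c_\beta\beta$, with all $c_\beta>0$, is orthogonal to $I$. By the Perron--Frobenius theorem, the Gram matrix of $I$ is then positive semidefinite, with kernel spanned by $(c_\beta)$. It is therefore the Gram matrix of an irreducible affine Coxeter group, possibly of type $\widetilde A_1$.

\subsection{Flats}

A \emph{flat} is a set of roots $F=w\Phi_J$, where $w\in W$ and $\Phi_J$ is the root system of an irreducible affine standard parabolic subgroup $W_J$. Put $W_F:=wW_Jw^{-1}$ and $\delta_F:=w\delta_J$, and let $F^\perp$ be the set of roots orthogonal to all of $F$.

The walls of $F$ fall into finitely many parallel classes, which we call \emph{lines}. The roots in a line are
\begin{equation}\label{eq:line}
\pm(\mu+k\eta)\qquad(k\in\ZZ),
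\end{equation}
where $\eta$ is a positive multiple of $\delta_F$. By (R1), $\mu+k\eta$ is positive for large $k$. Hence $\delta_F$ has nonnegative coordinates, it is determined by $F$ up to a positive scalar, and $D_{\mu+k\eta}$ increases with $k$. Walls in different lines of $F$ cross.

The next lemma is essentially known; compare~\cite{Ca,Dy2}.

\begin{lemma}\label{lem:flats}
There is a constant $\kappa$ such that the following hold for all flats $F,F'$ and roots $\alpha$.
\begin{itemize}
\item[(a)] The roots orthogonal to $\delta_F$ form the set $F\sqcup F^\perp$, and $\spn F\cap\spn F^\perp=0$. For fixed $F$, the nonzero values of $|(\alpha,\delta_F)|$ are bounded away from $0$, and only finitely many positive roots satisfy $(\alpha,\delta_F)>0$.
\item[(b)] If $(\alpha,\delta_F)<0$, then $D_\alpha$ meets $D_\mu$ for every $\mu\in F$. Moreover, $D_{-\alpha}$ lies on one side of each wall of $F$, with at most $\kappa$ exceptions.
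\item[(c)] $(\delta_F,\delta_{F'})\le0$, with equality if and only if $F=F'$ or $F\perp F'$. If the inequality is strict, at most $\kappa$ walls of $F'$ are orthogonal to $\delta_F$.
\item[(d)] If $(\delta_F,\delta_{F'})=0$, then $(\alpha,\delta_F)(\alpha,\delta_{F'})\ge0$.
\item[(e)] If $I$ is an affine subset of a simple system, then $\delta_I$ is a positive multiple of $\delta_F$ for a unique flat $F$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a)--(c) we may assume that $F=\Phi_J$; there are finitely many choices of $J$. Let $J^\perp$ consist of the elements of $S\setminus J$ which commute with $J$. Then $(\alpha_s,\delta_J)\le0$ for all $s$, with equality exactly on $J\cup J^\perp$. Together with (R1) this gives (a), with $F^\perp=\Phi_{J^\perp}$.

(b) The root $\alpha$ is positive and not in $\Phi_J$. So $D_\alpha$ contains $W_J$, which meets every $D_\mu$ with $\mu\in F$. By (R2), $(\alpha,\mu)\le-1$ therefore implies $D_{-\alpha}\subseteq D_\mu$. Along a line, the numbers $(\alpha,\mu+k\eta)$ form an arithmetic progression whose difference is bounded away from $0$. Only boundedly many of them lie in $(-1,1)$.

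(c) The inequality holds because $\delta_{F'}$ has nonnegative coordinates. In case of equality, $\delta_{F'}$ is supported on $J\cup J^\perp$. If $\mu\in F'$ is positive then, by~\eqref{eq:line}, $c\,\delta_{F'}-\mu$ is a positive root for some $c>0$. Thus $\mu$ is also supported on $J\cup J^\perp$. By irreducibility, $F'\subseteq F^\perp$ or $F'\subseteq F$, and in the second case symmetry gives $F'=F$. The converse is clear. If the inequality is strict, each line of $F'$ has at most one wall orthogonal to $\delta_F$.

(d) By (c), $0\ge(r_\alpha\delta_F,\delta_{F'})=-2(\alpha,\delta_F)(\alpha,\delta_{F'})$.

(e) In the affine root system generated by $I$, some positive multiple $\eta$ of $\delta_I$ is a sum $\alpha+\beta$ of positive roots with $(\alpha,\beta)=-1$. The vectors $\alpha+k\eta$ $(k\in\ZZ)$ are roots, and are positive exactly for $k\ge0$. For any $w\in W$ there is thus a $k$ such that $w(\alpha+k\eta)$ is positive and $w(\alpha+(k-1)\eta)$ is negative. So $w\eta$ is again a sum of two positive roots with inner product $-1$. By (R1), the orbit $W\eta$ has an element $\eta_0$ of least height, and the support $J$ of $\eta_0$ is connected. Minimality gives $(\eta_0,\alpha_s)\le0$ for all $s$. As $(\eta_0,\eta_0)=0$, equality holds on $J$. Hence $J$ is affine and $\eta_0$ is a positive multiple of $\delta_J$. Uniqueness follows from (a) and (c).
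\end{proof}

\section{A flip action and the virtual retraction}\label{sec:flip}

In this section $H$ is a reflection subgroup with a finite simple system $\Delta$. We construct an $H$-set $Y$ with flips, and then a quotient $Z$ of $Y$ which inherits the flips and has finitely many $H$-orbits. The retraction is obtained from $Z$ in Subsection~\ref{sec:retraction}.

One formula will be used twice. Let $h=r_{\beta_1}\cdots r_{\beta_m}$ be a reduced word in the generators of $H$. The roots $\mu_k:=r_{\beta_1}\cdots r_{\beta_{k-1}}\beta_k$ lie in $\cone\Delta$, and $h^{-1}v=v-2\sum_k(v,\mu_k)\beta_k$ by induction on $m$. Hence there is a vector $\nu_h\in\cone\Delta$ with
\begin{equation}\label{eq:height}
\hgt(h^{-1}v)=\hgt(v)-(\nu_h,v)\qquad(\forall v\in V).
\end{equation}

\subsection{Orientations and colours}

\begin{defn}\label{def:Y}
An \emph{orientation} is a set $y\subseteq\Phi$ such that
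\begin{itemize}
\item[(i)] $y$ contains exactly one root of each wall;
\item[(ii)] $D_\alpha\cap D_\beta\ne\emptyset$ for all $\alpha,\beta\in y$;
\item[(iii)] $y$ contains only finitely many negative roots;
\item[(iv)] $D_\alpha\cap H\ne\emptyset$ for all $\alpha\in y$.
\end{itemize}
Let $Y$ be the set of orientations. A root $\alpha\in y$ is \emph{flippable} if replacing it by $-\alpha$ gives an orientation. Let $A(y)$ be the set of flippable roots of $y$.
\end{defn}

The group $H$ acts on $Y$, which is the vertex set of the convex hull of $H$ in the Niblo--Reeves complex. If $w$ lies on a shortest path from $1$ to $h\in H$, then $w\Phi^+\in Y$, since a half-space containing $w$ contains $1$ or $h$.

Let $\Psi$ be the $H$-invariant set of roots $\alpha$ for which both $D_\alpha$ and $D_{-\alpha}$ meet $H$. A root $\alpha\in y$ is flippable if and only if $\alpha\in\Psi$ and no $\beta\in y$ satisfies $D_\beta\subsetneq D_\alpha$.

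\begin{lemma}\label{lem:flippable}
The set $A(y)$ determines $y$. Distinct roots in $A(y)$ are close. If their walls cross, each remains flippable after the other is flipped.
\end{lemma}

\begin{proof}
Let $y'\ne y$, and choose $\alpha$ in the finite set $y\setminus y'$ with $D_\alpha$ minimal. Then $\alpha\in\Psi$. A root $\beta\in y$ with $D_\beta\subsetneq D_\alpha$ could not lie in $y'$, since $-\alpha\in y'$, so there is no such root. Thus $\alpha\in A(y)\setminus A(y')$.

Suppose that a wall separates the walls of two roots in $A(y)$, and let $\gamma$ be its root in $y$. One of the two walls has a root $\beta$ with $D_\gamma\subsetneq D_\beta$. By (ii), $\beta\in y$, and $\beta$ is not flippable. This is a contradiction. The last claim is immediate from the criterion for flippability.
\end{proof}

We now colour the walls, following the idea of~\cite{HW2}. Let $\mathcal O$ be the ring generated by the algebraic integers $2\cos(\pi/m_{st})$, and let $M:=\bigoplus_s\mathcal O\alpha_s$. This is a $W$-invariant free abelian group of finite rank which contains $\Phi$, and $2(\cdot,\cdot)$ is $\mathcal O$-valued on it. By (R3) we can fix an integer $N\ge1$ such that
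\begin{itemize}
\item $\alpha-\beta\notin NM$ whenever $\alpha$ and $\beta$ are close;
\item the distinct values of $2(\alpha,\beta)$ on close pairs remain distinct modulo $N\mathcal O$.
\end{itemize}
The \emph{colour} of a root $\alpha$, or of its wall, is the image $c(\alpha)$ of $\{\alpha,-\alpha\}$ in $M/NM$. There are finitely many colours, and $W$ permutes them. Two colours are \emph{compatible} if they are the colours of some pair of crossing walls.

\begin{lemma}\label{lem:colours}
Distinct roots $\alpha,\beta\in A(y)$ have distinct colours. If these colours are compatible, then the walls of $\alpha$ and $\beta$ cross.
\end{lemma}

\begin{proof}
The roots $\alpha$ and $\pm\beta$ are close, which gives the first claim. If the colours are compatible, then $2(\alpha,\beta)\equiv2(\alpha',\beta')$ modulo $N\mathcal O$ for some $\alpha',\beta'$ with crossing walls. Crossing walls are close, so the two values are equal. Now apply (R2).
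\end{proof}

A colour $c$ is \emph{available} at $y$ if some root in $A(y)$ has colour $c$. We then write $y^c$ for the result of flipping that root.

\subsection{Depth in a flat}

Let $\F_0$ be the finite set of flats which Lemma~\ref{lem:flats}(e) attaches to the affine subsets of $\Delta$, and let $\F:=H\F_0$. Note that
\begin{equation}\label{eq:antidominant}
(\beta,\delta_F)\le0\qquad(\beta\in\Delta,\ F\in\F_0).
\end{equation}
All constructions below are $H$-equivariant. Since $\F_0$ is finite, constants can be chosen uniformly for $F\in\F$.

Let $F\in\F$ have $d$ lines. By (ii) and (iii), an orientation contains the root $\mu+k\eta$ of a line~\eqref{eq:line} exactly when $k$ exceeds some threshold. It thus selects, in each line, a \emph{gap} between two consecutive walls. Let $E_F$ be the product over the lines of their sets of gaps, and let
\[
p_F:Y\to E_F
\]
be the resulting map. The group $\ZZ^d$ acts simply transitively on $E_F$. This action is canonical up to signed permutations of the coordinates, so the standard inner product on $\ZZ^d$ is canonical. We give $E_F$ the $\ell^1$ metric, which counts the walls of $F$ on which two orientations differ. Define
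\[
O_F:=\{p_F(h\Phi^+)\mid h\in H\},\qquad \dep_F(y):=\operatorname{dist}(p_F(y),O_F).
\]
We call $\dep_F(y)$ the \emph{depth} of $y$ in $F$. Let $T_F$ be the group of those translations of the affine Weyl group $W_F$ which lie in $H$. It shifts each line along itself, and so acts on $E_F$ through a lattice $\Lambda_F\subseteq\ZZ^d$.

\begin{lemma}\label{lem:projection}
$O_F$ is a finite union of $\Lambda_F$-orbits.
\end{lemma}

\begin{proof}
The set $O_F$ is $\Lambda_F$-invariant, and we may assume that $F\in\F_0$. Let $U:=\spn F$. The group $W_F$ acts as an affine Weyl group on the Euclidean space $\mathbb E:=\{f\in U^*\mid f(\delta_F)=1\}$. The vectors of this space are the functionals $(u,\cdot)$ with $u\in U$, of squared length $(u,u)$. For $h\in H$ define $\xi_h\in\mathbb E$ by
\[
\xi_h(v):=\hgt(h^{-1}v)/\hgt(h^{-1}\delta_F).
\]
A root $\mu\in F$ lies in $h\Phi^+$ if and only if $\xi_h(\mu)>0$. So the alcove containing $\xi_h$ determines $p_F(h\Phi^+)$.

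Let $H_F:=\langle r_\beta\mid\beta\in\Delta\cap F\rangle$. Its translations have finite index in it and lie in $T_F$. Each coset of $H_F$ in $H$ of the form $H_Fh$ has a representative $h$ with $\xi_h(\beta)>0$ for all $\beta\in\Delta\cap F$. It suffices to show that $\xi_h$ is bounded for these representatives.

Restrict~\eqref{eq:height} to $U$ and expand $\nu_h$ over $\Delta$. Roots in $F^\perp$ contribute nothing. By~\eqref{eq:antidominant}, a root $\beta\notin F\cup F^\perp$ contributes a nonnegative multiple of the point $(\beta,\cdot)/(\beta,\delta_F)$ of $\mathbb E$. Hence
\[
\xi_h=f-(u,\cdot),
\]
where $f$ lies in the convex hull of these finitely many points and $\xi_1$, and $u\in\cone(\Delta\cap F)$. We may change $u$ by a multiple of $\delta_F$. By Carath\'eodory's theorem we can therefore assume that $u=\sum a_\beta\beta$, with $a_\beta\ge0$, where the sum is over a subset of $\Delta\cap F$ which is linearly independent modulo $\delta_F$. Then $\sum a_\beta$ is at most a constant times $\sqrt{(u,u)}$, and so
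\[
0\le\xi_h(u)=f(u)-(u,u)\le C\sqrt{(u,u)}-(u,u)
\]
with $C$ independent of $h$. Thus $(u,u)\le C^2$.
\end{proof}

Let $Y_F$ be the set of orientations which contain every root $\alpha$ with $(\alpha,\delta_F)<0$.

\begin{lemma}\label{lem:isolation}
There is a constant $R_0\ge 0$ such that, for all $F,F'\in\F$ and $y\in Y$:
\begin{itemize}
\item[(a)] if $\dep_F(y)>R_0$, then $y\in Y_F$ and $A(y)\subseteq F\cup F^\perp$;
\item[(b)] if $y\in Y_F$ and $F'$ is neither equal nor orthogonal to $F$, then $\dep_{F'}(y)\le R_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $y\notin Y_F$, then $-\alpha\in y$ for some $\alpha$ with $(\alpha,\delta_F)<0$. By (iv) there is an $h\in H\cap D_{-\alpha}$. By (ii) and Lemma~\ref{lem:flats}(b), $y$ and $h\Phi^+$ agree on all but $\kappa$ walls of $F$, so $\dep_F(y)\le\kappa$. If $y\in Y_F$ has a flippable root outside $F\cup F^\perp$, then flipping it leaves $Y_F$ and does not change $p_F$. Again $\dep_F(y)\le\kappa$.

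(b) We may assume that $F\in\F_0$. Outside $F\cup F^\perp$, the orientations $y$ and $\Phi^+$ differ only on the walls of the finitely many positive roots with $(\alpha,\delta_F)>0$. By Lemma~\ref{lem:flats}(c), $F\cup F^\perp$ contains at most $\kappa$ walls of $F'$. Hence the distance from $p_{F'}(y)$ to $p_{F'}(\Phi^+)$ is bounded independently of $y$ and $F'$.
\end{proof}

\subsection{Orientations of bounded depth}

The following proposition says that an orientation can be far from $H$ only by being deep in a flat. It is in the spirit of the finiteness theorem of Brink and Howlett~\cite{BH}.

\begin{proposition}\label{prop:cofinite}
For every $R$, the group $H$ has finitely many orbits on
\[
Y(R):=\{y\in Y\mid\dep_F(y)\le R\text{ for all }F\in\F\}.
\]
\end{proposition}

\begin{proof}
Put $\|y\|:=\sum_{\alpha\in A(y)}|\hgt(\alpha)|$. By Lemma~\ref{lem:colours} the number of terms is bounded. By (R1) and Lemma~\ref{lem:flippable}, only finitely many orientations have $\|y\|$ below a given bound.

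Suppose that $y_1,y_2,\ldots\in Y(R)$ lie in distinct orbits, and choose each $y_n$ to minimize $\|\cdot\|$ in its orbit. We pass to subsequences freely. We may list the positive roots of the flippable walls of $y_n$ so that the list has constant length, and each entry is either \emph{fixed} (independent of $n$) or \emph{escaping} (of height tending to infinity). At least one entry is escaping. Let $v_n$ be the sum of the escaping roots.

By (R3), the inner products of roots in the list are bounded. In particular $(v_n,v_n)$ is bounded. For $\beta\in\Delta$ and large $n$, the reflection $r_\beta$ keeps the escaping roots positive. So $\|r_\beta y_n\|\ge\|y_n\|$ gives $\hgt(r_\beta v_n)\ge\hgt(v_n)-O(1)$. Thus there is a constant $C\ge 0$ with
\begin{equation}\label{eq:upper}
(v_n,\beta)\le C\qquad(\beta\in\Delta).
\end{equation}

\emph{Step 1: decomposing $v_n$.}
Let $\Theta$ be the finite set of positive roots $\alpha$ which are made negative by some $r_\beta$ with $\beta\in\Delta$, or which satisfy $(\alpha,\delta_F)>0$ for some $F\in\F_0$. Let $\alpha\in\Psi\setminus\Theta$ be positive. Since $h^{-1}\alpha$ is negative for some $h\in H$, equation~\eqref{eq:height} shows that $(\alpha,\beta)>0$ for some $\beta\in\Delta$. Then $r_\beta\alpha$ is a positive root in $\Psi$ of smaller height, and $\alpha-r_\beta\alpha\in\cone\Delta$. By (R1), repeating this step leads into $\Theta$. The last root visited before $\Theta$ is reached lies in the finite set $\bigcup_\beta r_\beta\Theta\setminus\Theta$.

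Apply this to each escaping root. After passing to a subsequence,
\[
v_n=\gamma+\sum_{\beta\in\Delta}c_{n,\beta}\,\beta,\qquad c_{n,\beta}\ge0,
\]
where $\gamma$ is independent of $n$ and $(\gamma,\delta_F)\le0$ for all $F\in\F_0$.

\emph{Step 2: the limiting direction.}
Let $\lambda_n:=\sum_\beta c_{n,\beta}$, which tends to infinity. We may assume that $c_{n,\beta}/\lambda_n\to c_\beta$, so that $v_n/\lambda_n\to\zeta:=\sum c_\beta\beta\ne0$. Then $(\zeta,\zeta)=0$, and $(\zeta,\beta)\le0$ for all $\beta\in\Delta$ by~\eqref{eq:upper}. Hence $(\zeta,\beta)=0$ whenever $c_\beta>0$. The connected components of $\{\beta\mid c_\beta>0\}$ are therefore affine. Accordingly
\[
\zeta=\zeta_1+\dots+\zeta_m,\qquad(\zeta_i,\zeta_j)=0\quad(\forall i,j),
\]
where $\zeta_i$ is a positive multiple of $\delta_{F_i}$ for some $F_i\in\F_0$. In particular $(\gamma,\zeta)\le0$.

\emph{Step 3: for large $n$, all roots in the list are orthogonal to all $\zeta_i$.}
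If $\alpha$ is a fixed root, then $(\alpha,v_n)$ is bounded, so $(\alpha,\zeta)=0$. By Lemma~\ref{lem:flats}(d), $(\alpha,\zeta_i)=0$ for all $i$.

For the escaping roots, let $\lambda_n':=\min\{c_{n,\beta}/c_\beta\mid c_\beta>0\}$. Then $\lambda_n'/\lambda_n\to1$, and $v_n=\gamma+\lambda_n'\zeta+u_n$, where $u_n$ is a combination of $\Delta$ with nonnegative coefficients of size $o(\lambda_n)$. Consider the identity
\[
(v_n,v_n)=(v_n,\gamma)+\lambda_n'(v_n,\zeta)+(v_n,u_n).
\]
The left side is bounded. We have $(v_n,\gamma)=\lambda_n(\zeta,\gamma)+o(\lambda_n)\le o(\lambda_n)$, and $(v_n,u_n)\le o(\lambda_n)$ by~\eqref{eq:upper}. Therefore $\liminf(v_n,\zeta)\ge0$. Now $(v_n,\zeta)$ is the sum of the numbers $(\alpha,\zeta_i)$ with $\alpha$ escaping. By Lemma~\ref{lem:flats}(a) there is an $\varepsilon>0$ such that, for large $n$, each of these numbers is $0$ or at most $-\varepsilon$. So they all vanish for large $n$.

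\emph{Step 4: the contradiction.}
Let $F:=F_1$. By Step 3, $A(y_n)\subseteq F\cup F^\perp$ for large $n$. Since $\dep_F(y_n)\le R$, Lemma~\ref{lem:projection} gives elements $g_n\in T_F$ for which $p_F(g_ny_n)$ stays in a finite set. A flippable wall of $g_ny_n$ in $F$ bounds one of the selected gaps, so these walls also stay in a finite set. As $g_n$ preserves $F$ and fixes $F^\perp$ pointwise,
\[
\|y_n\|\le\|g_ny_n\|=\sum_{\alpha\in A(y_n)\cap F^\perp}|\hgt(\alpha)|+O(1).
\]
Thus the roots in $A(y_n)\cap F$ have bounded height. All escaping roots then lie in $F^\perp$ for large $n$, and so $\zeta\in\spn F^\perp$. On the other hand, by Lemma~\ref{lem:flats}(c), each $\zeta_i$ lies in $\spn F^\perp$ or is a positive multiple of $\delta_F$, and $\zeta_1$ is of the second kind. Hence $\delta_F\in\spn F^\perp$, contradicting Lemma~\ref{lem:flats}(a).
\end{proof}

\subsection{A quotient with finitely many orbits}

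Call a line of $F\in\F$ \emph{full} if some vector of $\Lambda_F$ has a nonzero coordinate at that line. All roots of a full line lie in $\Psi$. At any other line the coordinate of $O_F$ is bounded, by Lemma~\ref{lem:projection}. By (iv), so is the coordinate of $p_F(Y)$. For a positive integer $q$ put
\[
L_F:=\{v\in qN\ZZ^d\mid v\text{ is supported on the full lines and } v\perp\Lambda_F\}.
\]
The difference of two points within distance $R_0$ of $O_F$ lies at bounded distance from $\Lambda_F$. If it is orthogonal to $\Lambda_F$, it is therefore bounded. So we can fix $q$ such that, for all $F\in\F$,
\begin{equation}\label{eq:unique}
\text{each $L_F$-orbit in $E_F$ has at most one point within distance $R_0$ of $O_F$.}
\end{equation}
Moreover, $\Lambda_F+L_F$ has finite index in the lattice of vectors supported on the full lines. Hence there is a constant $R_1\ge R_0$ such that
\begin{equation}\label{eq:exists}
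\text{each $L_F$-orbit which meets $p_F(Y)$ has a point within distance $R_1$ of $O_F$.}
\end{equation}

For $y\in Y_F$ and $v\in L_F$, define $y+v$ by reorienting the walls of $F$ according to $p_F(y)+v$ and keeping all other walls as they are. Then $y+v\in Y_F$. Indeed, only finitely many walls change, and their roots lie in $\Psi$, so only (ii) needs checking. Let $\mu\in F$ and $\alpha$ be distinct roots of $y+v$. If they belong to the same line, their half-spaces meet because they face the same gap. If $\alpha$ belongs to another line or to $F^\perp$, the walls cross. Otherwise $(\alpha,\delta_F)<0$, and Lemma~\ref{lem:flats}(b) applies.

\begin{defn}
An orientation $y$ is \emph{deep} in $F\in\F$ if $\dep_F(y)>R_0$. In that case $y\in Y_F$, and the passage from $y$ to $y+v$, for $v\in L_F$, is a \emph{slide} in $F$. Let $\sim$ be the equivalence relation generated by slides, let $Z:=Y/\!\sim$, and let $[y]$ be the class of $y$.
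\end{defn}

The group $H$ acts on $Z$. If $y\in Y_F$ and $0\ne v\in L_F$, then one of $y$ and $y+v$ is deep in $F$, by~\eqref{eq:unique}. Thus
\begin{equation}\label{eq:sim}
y\sim y+v\qquad(\forall y\in Y_F,\ v\in L_F).
\end{equation}

\begin{lemma}\label{lem:slides}\
\begin{itemize}
\item[(a)] Every class has an element $y^*$ which can be reached from each element of the class by a sequence of slides.
\item[(b)] The classes $[h\Phi^+]$, $h\in H$, are distinct.
\item[(c)] $H$ has finitely many orbits on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:isolation}, the flats in which a given $y$ is deep are pairwise orthogonal, so there are at most $|S|$ of them. A slide in $F$ does not change $p_{F'}$ if $F'\perp F$. In any other flat $F'\ne F$, neither end of the slide is deep, by Lemma~\ref{lem:isolation}(b). So slides create no new deep flats, and slides in different deep flats of $y$ can be made independently and in any order.

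Let $y^\circ$ be obtained from $y$ by sliding to depth at most $R_0$ in every deep flat in which this is possible. By~\eqref{eq:unique}, $y^\circ$ is well defined. Suppose that $y'$ is obtained from $y$ by a slide in $F$. If $p_F(y)+L_F$ has a point within distance $R_0$ of $O_F$, then $y^\circ=y'^\circ$. If not, then $y^\circ$ and $y'^\circ$ are both deep in $F$, and each is obtained from the other by a slide. It follows that, whenever $y\sim y'$, we can reach $y'^\circ$ from $y^\circ$, and hence from $y$, by slides. This proves (a). It also proves (b), since no slide starts at $h\Phi^+$.

By~\eqref{eq:exists}, one slide in each deep flat brings any orientation into $Y(R_1)$. So (c) follows from Proposition~\ref{prop:cofinite}.
\end{proof}

Say that a colour is \emph{available} at a class if it is available at some element of the class.

\begin{lemma}\label{lem:toggles}
For each colour $c$ there is a map $\tau_c:Z\to Z$ which sends $[y]$ to $[y^c]$ whenever $c$ is available at $y$, and which fixes the classes where $c$ is not available. These maps satisfy $\tau_c^2=1$ and $h\tau_c=\tau_{hc}h$ for $h\in H$. If $c$ and $c'$ are compatible, then $\tau_c\tau_{c'}=\tau_{c'}\tau_c$.
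\end{lemma}

\begin{proof}
Consider a slide from $y$ to $y+v$ in $F$, and let $\alpha\in A(y)$ have colour $c$. By Lemma~\ref{lem:isolation}(a), $\alpha\in F\cup F^\perp$, so $y^c\in Y_F$. The orientations $y+v$ and $y^c+v$ differ in exactly one wall. If $\alpha\in F^\perp$, this is the wall of $\alpha$. If $\alpha\in F$, it is that wall shifted along its line by a multiple of $N$ steps. It has colour $c$ in both cases, because $\eta\in M$ in~\eqref{eq:line}. Thus $c$ is available at $y+v$, and $(y+v)^c=y^c+v\sim y^c$ by~\eqref{eq:sim}.

By Lemma~\ref{lem:slides}(a), every colour $c$ available at $y$ is therefore available at $y^*$, and $y^c\sim(y^*)^c$. So $\tau_c$ is well defined. The first two identities are then clear.

Let $c$ and $c'$ be compatible, and consider an orbit of $\langle\tau_c,\tau_{c'}\rangle$ on $Z$. Suppose that both colours are available at some class in the orbit. Then both are available at its element $y^*$, and the two walls cross by Lemma~\ref{lem:colours}. By Lemma~\ref{lem:flippable} they can be flipped independently. The four resulting orientations represent the whole orbit, and the two maps commute on it. Suppose instead that no class in the orbit has both colours available. A colour available at $z$ is still available after it is flipped. Hence one of the two maps is trivial on the orbit.
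\end{proof}

\subsection{The retraction}\label{sec:retraction}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $w\mapsto\bar w$ be the homomorphism from $W$ onto the finite group $\overline W$ of permutations that it induces on the colours. On $\Omega:=\overline W\times Z$ define
\[
(\bar w,z)\cdot s:=(\bar w\bar s,\ \tau_{c(w\alpha_s)}z)\qquad(s\in S).
\]
Thus a word in $S$ traces a path from $w$ in the Cayley graph, and applies to $z$ the flips of the colours of the walls which the path crosses.

The word $ss$ crosses one wall twice. The two sides of a braid relation cross the same $m_{st}$ walls, in opposite orders, and these walls pairwise cross. By Lemma~\ref{lem:toggles} we obtain a right action of $W$ on $\Omega$. It commutes with the left action $h(\bar w,z):=(\bar h\bar w,hz)$ of $H$.

Let $\omega:=(1,[\Phi^+])$. A shortest path $1=w_0,\ldots,w_k=h$ to an element of $H$ gives orientations $w_i\Phi^+\in Y$, and consecutive ones differ exactly in the wall crossed. Hence
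\begin{equation}\label{eq:follow}
\omega\cdot h=h\omega\qquad(\forall h\in H).
\end{equation}
By Lemma~\ref{lem:slides}(c), the set $H\backslash\Omega$ is finite. The stabilizer $W_1$ of the point $H\omega$ therefore has finite index in $W$. By Lemma~\ref{lem:slides}(b), for each $w\in W_1$ there is a unique $\rho(w)\in H$ with $\omega\cdot w=\rho(w)\omega$. Since the two actions commute, $\rho$ is a homomorphism. By~\eqref{eq:follow}, $W_1$ contains $H$ and $\rho$ is the identity on $H$.
\end{proof}

\section{Proto-Gelfand pairs}\label{sec:Gelfand}

\subsection{Subgroups of infinite index}

We first enlarge $H$ by a free product. The case $H=1$ of the next proposition is due to Edgar~\cite{Ed}. The proof uses the limit roots of~\cite{HLR}.

\begin{proposition}\label{prop:free}
Let $W$ be indefinite, and let $H$ be a finitely generated reflection subgroup of infinite index. Then there are reflections $t_1,t_2,t_3\in W$ such that
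\[
\langle H,t_1,t_2,t_3\rangle=H*\langle t_1\rangle*\langle t_2\rangle*\langle t_3\rangle.
\]
\end{proposition}

\begin{proof}
Let $V_0$ be the radical of the form, which $W$ fixes pointwise, and let $\overline V:=V/V_0$. By a theorem of Benoist and de la Harpe~\cite{BdlH}, the image of $W$ is Zariski dense in the orthogonal group of $\overline V$. Here $\dim\overline V\ge3$. Hence
\begin{equation}\label{eq:strong}
\text{no proper nonzero subspace of $\overline V$ has a finite $W$-orbit.}
\end{equation}

Let $\mathcal E$ be the set of nonzero limits of sequences $\varepsilon_n\alpha_n$, where $\alpha_n\in\Phi^+$ and $0<\varepsilon_n\to0$. By (R1), $\mathcal E$ is nonempty and $W$-invariant, and its elements have nonnegative coordinates. It does not meet $V_0$, since $W$ is irreducible and not affine. Also,
\[
(z,z')\le0\qquad(\forall z,z'\in\mathcal E).
\]
Otherwise, writing $z'=\lim\varepsilon_n\alpha_n$, the vector $r_{\alpha_n}z=z-2(z,\alpha_n)\alpha_n\in\mathcal E$ would have negative height for large $n$.

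\smallskip
\emph{Claim. Let $\Delta$ be a finite simple system whose group $H$ has infinite index, and let $f_1,\ldots,f_k$ be nonzero linear functionals on $\overline V$. Then some $z\in\mathcal E$ satisfies $(z,\beta)<0$ for all $\beta\in\Delta$ and $f_j(z)\ne0$ for all $j$.}
\smallskip

We use induction on $|\Delta|$. The smallest finite union of subspaces of $\overline V$ containing the image of $\mathcal E$ is $W$-invariant. By~\eqref{eq:strong} it is $\overline V$. This settles the case $\Delta=\emptyset$.

Let $\Delta\ne\emptyset$, and consider the tuples of positive roots $(x^{-1}\beta)_{\beta\in\Delta}$, for $x$ in the infinite set $P_H$. Suppose that there are only finitely many such tuples. Since $W=P_H^{-1}H$, the subspace $\spn\Delta$ then has a finite $W$-orbit, so $\spn\Delta+V_0=V$ by~\eqref{eq:strong}. But then the tuple determines $x$, which is a contradiction.

We can therefore choose elements $x_n\in P_H$ and a proper subset $I\subsetneq\Delta$ with the following properties.
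\begin{itemize}
\item For $\beta\in I$, the root $\beta':=x_n^{-1}\beta$ is independent of $n$.
\item For $\beta\in\Delta\setminus I$, positive multiples of $x_n^{-1}\beta$ converge to some $z_\beta\in\mathcal E$.
\item Positive multiples of $f_j\circ x_n$ converge to a nonzero functional $f_j'$.
\end{itemize}
The roots $\beta'$ form a simple system. Its group is conjugate to a subgroup of $H$, so it has infinite index. By induction there is a $z'\in\mathcal E$ with $(z',\beta')<0$ for $\beta\in I$, with $(z',z_\beta)\ne0$ for $\beta\in\Delta\setminus I$, and with all $f_j'(z')\ne0$. Then $(z',z_\beta)<0$, and $z:=x_nz'$ has the required properties for large $n$. This proves the Claim.

Apply the Claim three times to the simple system $\Delta$ of $H$. We obtain $z_1,z_2,z_3\in\mathcal E$ which have negative inner products with one another and with all of $\Delta$. By the definition of $\mathcal E$, there are three positive roots whose inner products with one another and with all of $\Delta$ are at most $-1$. By (R4), their reflections are as required.
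\end{proof}

\begin{corollary}\label{cor:large}
For $W$ and $H$ as in Proposition~\ref{prop:free}, some subgroup of finite index in $W$ contains $H$ and maps onto a free group of rank two, with $H$ in the kernel.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:retract} to $\langle H,t_1,t_2,t_3\rangle$, and compose the retraction with the projection onto $\langle t_1\rangle*\langle t_2\rangle*\langle t_3\rangle$. Take the preimage of the subgroup of even words, which is free of rank two.
\end{proof}

For $H=1$ this is the largeness theorem of Margulis and Vinberg~\cite{MV}, proved independently by Gonciulea.

\begin{lemma}\label{lem:mult}
Let $H\le K\le G$ be groups.
\begin{itemize}
\item[(a)] If $H\le G_1\le G$ and $|G:G_1|<\infty$, then $\mult(G_1,H)\le\mult(G,H)$.
\item[(b)] If $G_0$ is normal of finite index $n$ in $G$, and $K\cap G_0\le H$, then $\mult(G,H)\le n^2\mult(G,K)$.
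\end{itemize}
\end{lemma}

\begin{proof}
(a) Every irreducible representation of $G_1$ with finite image occurs in the restriction of such a representation of $G$.

(b) Let $\pi$ be irreducible with finite image, and let $E:=\CC[G/G_0]$. As a $K$-module, $E$ contains $\CC[K/(K\cap G_0)]$. Hence $\dim\pi^H\le\dim\pi^{K\cap G_0}\le\dim(\pi\otimes E)^K$. If $\pi'$ is an irreducible constituent of $\pi\otimes E$, then $\pi$ occurs in $\pi'\otimes E$, so $\dim\pi'\ge(\dim\pi)/n$. Thus $\pi\otimes E$ is a sum of at most $n^2$ irreducible representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Every reflection lies in a single component of $W$. So $H$ is the product of its intersections with the components.

Suppose that these intersections have finite index in all indefinite components. Then $H$ contains a normal subgroup $\Gamma$ of $W$ with $W/\Gamma$ virtually abelian. An irreducible representation with a nonzero $K$-fixed vector factors through $W/\Gamma$. Its degree is at most the index of an abelian subgroup of $W/\Gamma$. So $\mult(W,K)<\infty$.

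Suppose instead that $H$ has infinite index in some indefinite component. Project to that component and apply Corollary~\ref{cor:large}. We get a subgroup of finite index in $W$ which contains $H$ and maps onto a free group of rank two, killing $H$. This free group has finite quotients with irreducible representations of arbitrarily large degree. By Lemma~\ref{lem:mult}(a), $\mult(W,H)=\infty$.

It remains to pass to $K$. The group $W$ is finitely generated and linear, hence residually finite. If $\rho:W_1\to H$ is a retraction as in Theorem~\ref{thm:retract}, then $H=\{w\in W_1\mid\rho(w)=w\}$ is closed in the profinite topology. So is $K\setminus H$, being a finite union of cosets of $H$. Some normal subgroup of finite index in $W$ therefore misses $K\setminus H$. Lemma~\ref{lem:mult}(b) now gives $\mult(W,K)=\infty$.
\end{proof}

\subsection{Subgroups of finite index}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
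(a) For $w\in W$, let $\hat w$ be the element of $Hw$ in the finite set $P_H$. If $x\in P_H$ and $xs\notin P_H$, then the edge from $x$ to $xs$ crosses the wall of some $\beta\in\Delta$, so $xs=r_\beta x\in Hx$. Consequently
\begin{equation}\label{eq:fold}
\widehat{ws}=\begin{cases}\hat ws,&\text{if }\hat ws\in P_H;\\ \hat w,&\text{otherwise.}\end{cases}
\end{equation}

Let $\Sigma$ be the poset of cosets $wW_J$ with $W_J$ finite, ordered by inclusion. Its order complex is the Davis complex, which is contractible~\cite[Chapter 8]{Da}. By~\eqref{eq:fold}, the map $f(wW_J):=\hat wW_J$ is well defined and order-preserving. It retracts $\Sigma$ onto the finite subposet $\Sigma_H$ of cosets which meet $P_H$. So $\Sigma_H$ is contractible too.

Given $g\in W$, consider the order-preserving map $\sigma\mapsto f(g\sigma)$ of $\Sigma_H$ to itself. By the Lefschetz fixed point theorem, it maps some nonempty chain onto itself. It therefore fixes a coset $xW_J$. Writing $\widehat{gx}=hgx$ with $h\in H$, we get $hg\in xW_Jx^{-1}$.

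(b) By (a), every double coset of $H$ has a representative $g$ in some maximal finite parabolic subgroup $G$. Let $L:=G\cap H$. The characters of a finite Coxeter group are real-valued~\cite[Section 3.2]{GP}, so the spherical functions $\phi$ of the Gelfand pair $(G,L)$ are real-valued. Thus $\phi(g^{-1})=\overline{\phi(g)}=\phi(g)$. The spherical functions span the $L$-bi-invariant functions on $G$, so $g^{-1}\in LgL\subseteq HgH$. Hence, in every finite quotient of $W$, inversion is an anti-automorphism which fixes the double coset algebra of $H$ pointwise. That algebra is then commutative; this is Gelfand's trick.

Finally, the finite parabolic subgroups of a right-angled group are abelian, so the hypothesis of (b) holds for such a group.
\end{proof}

\subsection{Right-angled groups and parabolic subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:RA}]
A component of $W$ has order $2$, is infinite dihedral, or is indefinite. The projection $K''$ of $K$ to $W''$ is finite, because $H$ projects trivially. It lies in the product of its $a$ coordinate projections, each of order at most $2$. So (ii) says that $K''$ is generated by $a$ reflections, one in each factor.

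Suppose that $(W,K)$ is proto-Gelfand. Then (i) holds by Theorem~\ref{thm:infinite}. Let each factor of $W''$ act on $\CC^2$ through the dihedral group of order $6$, and let $\sigma$ be the outer tensor product of these representations. It is irreducible, and its character vanishes on $K''\setminus\{1\}$. Hence $1\ge\dim\sigma^{K''}=2^a/|K''|$, which gives (ii).

Conversely, assume (i) and (ii), and write $W=W'\times W''$, so that $H\le W'$. In an irreducible representation of the infinite dihedral group, each eigenspace of a reflection has dimension at most $1$. Now $H$ meets each component of $W'$ in a subgroup which either has finite index, or has order $2$ in an infinite dihedral group. By Theorem~\ref{thm:finite} and the remark just made, each of these pairs is proto-Gelfand. So is their product $(W',H)$.

Let $\pi\otimes\sigma$ be an irreducible representation of $W'\times W''$ with finite image, and let $K':=K\cap W'\ge H$. Then $\dim\pi^{K'}\le1$, and $K/K'\cong K''$ acts on $\pi^{K'}$ by scalars. By (ii), the restriction of $\sigma$ to the abelian group $K''$ is multiplicity-free. Therefore $(\pi\otimes\sigma)^K=(\pi^{K'}\otimes\sigma)^{K/K'}$ has dimension at most $1$.
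\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parabolic}]
A proper parabolic subgroup of an infinite irreducible Coxeter group has infinite index~\cite{De}. So Theorem~\ref{thm:infinite} excludes the indefinite case.

Let $W=Q\rtimes W_0$ be affine, with translation lattice $Q$. The finite group $W_J$ embeds in $W_0$, and it maps onto $W_0$ exactly when $S\setminus J$ is a special node. In that case the abelian group $Q$ is transitive on the cosets of $W_J$, so each finite quotient of this action is multiplicity-free. Otherwise, choose a character $\chi$ of $Q$ of finite order with trivial stabilizer in $W_0$. The induced representation is irreducible, and its space of $W_J$-fixed vectors has dimension $|W_0|/|W_J|>1$.
\end{proof}

\section{Flip actions on convex sets, revisited}\label{sec:revisited}

It is well known that a convex subset of a right-angled group is a fundamental domain for a reflection subgroup; see~\cite{Sc,Ha}. We include the short argument.

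\begin{proof}[Proof of Proposition~\ref{prop:convex}]
We may assume that $1\in P$. Let
\[
\Delta:=\{x\alpha_s\mid x\in P,\ s\in S,\ xs\notin P\}.
\]
A convex set is an intersection of half-spaces~\cite[Section 3.6]{AB}, and only one wall separates $x$ from $xs$. So $P\subseteq D_\beta$ for each $\beta\in\Delta$, and $\Delta\subseteq\Phi^+$. A shortest path from $1$ to an element outside $P$ crosses a wall of $\Delta$ and does not cross it again. Hence $P=\bigcap_{\beta\in\Delta}D_\beta$.

Suppose that $D_{\beta'}\subseteq D_\beta$, where $\beta'\in\Delta$ and $\beta=x\alpha_s\in\Delta$ is as above. Then $D_{\beta'}$ contains $x$ but not $xs$, so $\beta'=\beta$. By (R2), distinct elements of $\Delta$ have inner product less than $1$. In a right-angled group the inner products of roots are integers, so $\Delta$ is a simple system. Its group $H$ satisfies $P_H=P$. By~\eqref{eq:fold}, the flips give the action of $W$ on $H\backslash W$, which is multiplicity-free by Theorem~\ref{thm:finite}.
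\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{The hypotheses}

Finite generation is needed in Theorem~\ref{thm:infinite}. Let $W=\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle$, and let $H$ be generated by $s_1$ and all conjugates of $s_3$. Then $H$ is the preimage of $\langle s_1\rangle$ under the projection onto the infinite dihedral group $\langle s_1,s_2\rangle$. It is proto-Gelfand and has infinite index.

Outside the right-angled case, finite index does not imply the proto-Gelfand property. The kernel of the projection $\mathfrak S_3*\ZZ/2\ZZ\to\mathfrak S_3$ is a reflection subgroup, and it gives the regular representation of $\mathfrak S_3$.

The local condition in Theorem~\ref{thm:finite}(b) is not necessary. Let $W=Q\rtimes W_0$ be of type $\widetilde A_2$, and let $H=3Q\rtimes W_0$. This pair is proto-Gelfand, because $Q$ is transitive on the cosets. However, the centre of the fundamental triangle of $H$ has stabilizer $\mathfrak S_3$ in $W$ and trivial stabilizer in $H$.

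\subsection{Open problems}

Theorem~\ref{thm:finite}(b) suggests that local multiplicities may control global ones in general.

\begin{problem}
Let $H$ be a reflection subgroup of finite index in $W$. Is $\mult(W,H)$ at most the largest value of $\mult(G,G\cap H)$ over the finite parabolic subgroups $G$ of $W$?
\end{problem}

It would also be interesting to extend the construction of Section~\ref{sec:flip} to two subgroups at once.

\begin{problem}
Is the product $H_1H_2$ of two finitely generated reflection subgroups always closed in the profinite topology of $W$?
\end{problem}

\end{document}
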